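\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\Q}{\mathcal Q}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathbf P}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
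\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\pv}{\mathrm{p.v.}\!}

\begin{document}

\title[Sharp shallow-water convergence of ILW]{Sharp shallow-water convergence of the intermediate long wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the shallow-water limit of the intermediate long wave equation (ILW) on the real line and on the circle. Chapouto, Li, Oh, and Zhao proved that the scaled ILW dynamics converges to the Korteweg-de Vries (KdV) dynamics in $L^2$. We prove convergence in $H^s$ for all $-\frac12<s<\frac12$, and we show that it fails for every $s\le-\frac12$. Under a growth condition on the data, convergence persists down to $H^{-1}$, the threshold for KdV, where this condition is optimal. We also prove that ILW on the real line is globally well-posed in $H^s$ for $-\frac12<s<0$, and that it exhibits norm inflation in $H^{-\frac12}$ on both geometries. The main ingredient is a commutator identity for the resolvents of the Lax operator, which allows us to run the method of commuting flows uniformly in the depth.
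\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Intermediate long wave equation}

Let $\M=\R$ or $\T=\R/2\pi\Z$. The intermediate long wave equation (ILW)
\begin{equation}\label{ILW}
\dt u-\mathcal G_\dl\dx^2u=\dx(u^2),\qquad
\ft{\mathcal G_\dl f}(\xi)=-i\Big(\coth(\dl\xi)-\frac1{\dl\xi}\Big)\ft f(\xi),
\end{equation}
for $u:\R\times\M\to\R$, models internal waves in a stratified fluid of depth $\dl>0$. As $\dl\to\infty$ it reduces to the Benjamin-Ono equation (BO). To see the opposite limit, one sets $v(t,x)=\frac3\dl u(\frac3\dl t,x)$. With $D=-i\dx$, this gives the scaled ILW equation
\begin{equation}\label{sILW}
\dt v=\dx\big(\LL_\dl(D)v+v^2\big),\qquad
\LL_\dl(\xi)=\frac3\dl\Big(\xi\coth(\dl\xi)-\frac1\dl\Big).
\end{equation}
As $\dl\to0$, we have $\LL_\dl(\xi)\to\LL_0(\xi):=\xi^2$, and \eqref{sILW} with $\dl=0$ is the Korteweg-de Vries equation (KdV):
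\begin{equation}\label{KdV}
\dt v+\dx^3v=\dx(v^2).
\end{equation}
For $|\xi|\gg\dl^{-1}$, however, the dispersion in \eqref{sILW} remains that of BO. Our goal is to determine the regularities at which solutions to \eqref{sILW} converge to those of \eqref{KdV}.

\subsection{Known results}

Data in $H^\infty(\M)$ lead to unique global solutions in $C(\R;H^\infty)$; see \cite{ABFS}. We call these solutions smooth. We say that an equation is \emph{globally well-posed} in $H^s$ if its solution map extends from $H^\infty$ to a continuous map from $H^s$ to $C(\R;H^s)$, the latter space carrying the compact-open topology. Rough solutions are always understood as values of this extension.

KdV is globally well-posed in $H^{-1}(\M)$ by Killip and Vi\c san \cite{KV} (and by Kappeler and Topalov \cite{KT} on $\T$). BO is globally well-posed in $H^s(\M)$ for $s>-\frac12$ \cite{GKT,KLV}, and is ill-posed in $H^{-\frac12}(\T)$ \cite{GKT}. ILW is globally well-posed in $H^s(\M)$ for $s\ge0$ \cite{IS,CLOP} and ill-posed for $s<-\frac12$ \cite{CFLOP}. Gassot and Laurens \cite{GL} proved its well-posedness for $-\frac12<s<0$ on the circle. On the real line, only a priori bounds and equicontinuity were known in this range \cite{CFLOP,HKV}.

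Shallow-water convergence was proved for $s\ge2$ in \cite{ABFS} and for $s\ge\frac12$ by Li \cite[Theorem 1.4 and Remark 1.6]{Li}. To our knowledge, the best result so far is the following theorem of Chapouto, Li, Oh, and Zhao \cite{CLOZ}.

\begin{oldtheorem}\label{THM:A}
Let $\M=\R$ or $\T$. If $v_{0,\dl}\to v_0$ in $L^2(\M)$ as $\dl\to0$, then the solution to \eqref{sILW} with data $v_{0,\dl}$ converges in $C(\R;L^2(\M))$ to the solution to \eqref{KdV} with data $v_0$.
\end{oldtheorem}

Its proof uses normal form reductions, which are not available below $L^2$. The range $-\frac12<s<0$ is posed as an open problem in \cite{CLOZ}, and the range $0<s<\frac12$ is left untreated there. Other aspects of the limit, namely regularity of the solution map and convergence of scattering data, are studied in \cite{CHLO} and \cite{KVW}.

\subsection{Main results}

In the following statements, $v_\dl$ is the solution to \eqref{sILW} with data $v_{0,\dl}$, and $v$ is the solution to \eqref{KdV} with data $v_0$.

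\begin{theorem}\label{THM:1}
Let $\M=\R$ or $\T$ and $-\frac12<s<\frac12$.

\noindent{\rm(i)} For $0<\dl\le1$, the equation \eqref{sILW} is globally well-posed in $H^s(\M)$.

\noindent{\rm(ii)} If $v_{0,\dl}\to v_0$ in $H^s(\M)$ as $\dl\to0$, then $v_\dl\to v$ in $C(\R;H^s(\M))$.
\end{theorem}

Part (i) is new for $\M=\R$ and $s<0$. On the line it holds for every $\dl>0$, since $v\mapsto\lambda^2v(\lambda^3t,\lambda x)$ changes the depth from $\dl$ to $\dl/\lambda$.

Although ILW is ill-posed for $s\le-\frac12$, the limit itself can be taken in the whole well-posedness range of KdV.

\begin{theorem}\label{THM:2}
Let $\M=\R$ or $\T$ and $-1\le s\le-\frac12$. Suppose that $v_{0,\dl}\to v_0$ in $H^s(\M)$ as $\dl\to0$ and that, for some $\s>-\frac12$,
\begin{equation}\label{prep}
\sup_{0<\dl\le1}\dl^{\s-s}\|v_{0,\dl}\|_{H^\s}<\infty.
\end{equation}
Then $v_\dl\to v$ in $C(\R;H^s(\M))$.
\end{theorem}

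For any $v_0\in H^s$, the truncations $v_{0,\dl}=\PP_{\le1/\dl}v_0$ to frequencies $|\xi|\le\dl^{-1}$ satisfy \eqref{prep}. Thus every $H^{-1}$-solution to KdV is a shallow-water limit of ILW solutions. Our last theorem shows that these results are sharp.

\begin{theorem}\label{THM:3}
Let $\M=\R$ or $\T$.

\noindent{\rm(i)} For any $\dl,\eps>0$, there are a smooth solution $u$ to \eqref{ILW} and $0<t<\eps$ such that $\|u(0)\|_{H^{-1/2}}<\eps$ and $\|u(t)\|_{H^{-1/2}}>\eps^{-1}$.

\noindent{\rm(ii)} For any $s\le-\frac12$, there are $v_{0,\dl}\in H^\infty$ and $t_\dl\to0$ such that $\|v_{0,\dl}\|_{H^s}\to0$ and $\|v_\dl(t_\dl)\|_{H^s}\to\infty$ as $\dl\to0$.

\noindent{\rm(iii)} Let $\s>-\frac12$ and let $K(\dl)\to\infty$ as $\dl\to0$. There are $v_{0,\dl}\in H^\infty$ such that $\|v_{0,\dl}\|_{H^{-1}}\to0$ and $\dl^{\s+1}\|v_{0,\dl}\|_{H^\s}\le K(\dl)$ for small $\dl$, while $v_\dl\not\to0$ in $C([0,1];H^{-1})$.
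\end{theorem}

Together with \cite{Li} for $s\ge\frac12$, Theorems \ref{THM:1} and \ref{THM:3} show that \emph{shallow-water convergence for arbitrary convergent data holds in $H^s(\M)$ if and only if $s>-\frac12$.}

The proofs of Theorems \ref{THM:1} and \ref{THM:2} have two ingredients.

\begin{itemize}
\item[(i)] High frequencies are controlled by the perturbation determinant for ILW, introduced by Harrop-Griffiths, Killip, and Vi\c san \cite{HKV} on the model of \cite{KVZ}. We adapt the equicontinuity arguments of \cite{HKV} (for $s<0$) and \cite{CLOZ} (for $s=0$) to depth-dependent weights and to $0<s<\frac12$.

\item[(ii)] Low frequencies are controlled by the method of commuting flows of Killip and Vi\c san \cite{KV}. We approximate \eqref{sILW} by Hamiltonian flows of the determinant, uniformly in $0\le\dl\le1$. At $\dl=0$ these are the flows used in \cite{KV}.
\end{itemize}

The new point is in (ii). For KdV, the method relies on differential identities for the diagonal Green's function, which come from the Lax operator being a second order differential operator. The Lax operator of ILW is nonlocal. We use instead an addition formula \eqref{add} for its symbol. This yields a commutator identity (Lemma \ref{LEM:comm}) from which the required cancellations can be read off uniformly in $\dl$ (Proposition \ref{PROP:key}).

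\begin{remark}
(i) Lemma \ref{LEM:comm} is an identity of classical $r$-matrix type. At the level of formal series, Lax descriptions of the ILW hierarchy and the commutativity of its flows are known; see Buryak and Rossi \cite{BR}. Equicontinuity has been used to pass from one integrable equation to another in \cite{KOVW}.

(ii) We do not reprove the case $s\ge\frac12$. We also do not address logarithmic refinements of $H^{-\frac12}$, or the deep-water limit below $L^2(\R)$.
\end{remark}

\section{Preliminaries}

\subsection{Notations}

We set $\ft f(\xi)=(2\pi)^{-\frac12}\int_\M fe^{-ix\xi}dx$ for $\xi\in\ft\M=\R$ or $\Z$. Integrals of Fourier transforms are taken over $\ft\M$, with counting measure on $\Z$. Integrals in $\eta$ and $\tau$ are taken over $\R$ on \emph{both} geometries. We write $\jb{f,g}=\int_\M fg\,dx$ and $e_\xi(x)=e^{i\xi x}$. The operators $\PP_{\le N}$ and $\PP_{>N}$ are sharp frequency projectors, and $\B$ is the space of $L^2$-functions with compactly supported Fourier transform. A bounded subset of $H^s$ is \emph{equicontinuous} if $\|\PP_{>N}f\|_{H^s}\to0$ uniformly on it as $N\to\infty$.

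Until Section \ref{SEC:fail}, we assume $0\le\dl\le1$, and formulas at $\dl=0$ are understood as limits. Unless indicated by subscripts, implicit constants do not depend on $\dl$ or on the spectral parameters $z,w\ge1$. We usually suppress $\dl$ from the notation. We work with $q=v/3$, which solves
\begin{equation}\label{V}
\dt q=V(q):=\dx\big(\LL(D)q+3q^2\big).
\end{equation}

\subsection{On the basic multipliers}

Up to normalization, the Lax operator of \cite{HKV} is
\[
L=A(D)+q,\qquad A(\eta)=\frac{e^{-2\dl\eta}-1+2\dl\eta}{2\dl^2},
\]
so that $A(\eta)=\eta^2$ when $\dl=0$. Direct computation gives
\begin{gather}
A'=\frac{1-e^{-2\dl\eta}}\dl=2\eta-2\dl A,\qquad A''=2e^{-2\dl\eta}=2-2\dl A',\label{A}\\
A(\eta+\tau)=A(\eta)+A(\tau)+\tfrac12A'(\eta)A'(\tau).\label{add}
\end{gather}
Set
\[
b(\eta)=\frac{\eta^2}{1+\dl|\eta|},\qquad R_z=\frac1{A+z},\qquad r_z=\frac1{b+z},\qquad \ell=\ell_z=\dl+z^{-\frac12}.
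\]
We have $A\ges b$ on $\R$ and $A\sim b$ for $\dl\eta\ge-1$. Moreover, $|A'|\les\sqrt A+\dl A$ and $b(\eta+\tau)\les b(\eta)+b(\tau)$. With \eqref{A}, this gives
\begin{equation}\label{R}
R_z\les r_z\les\jb\eta^{-1},\qquad |A^{(j)}|R_z\les_j\ell^j,\qquad |R_z^{(j)}|\les_j\ell^jR_z\qquad(j\ge1).
\end{equation}
In particular, $R_z$ and $r_z$ are \emph{moderate}: their values at points within distance $1$ are uniformly comparable. Define
\[
F_z(\xi)=\frac1{2\pi}\int R_z(\eta)R_z(\eta+\xi)d\eta,\qquad
\gamma_z=\frac{6\pi}{\int R_z^3\,d\eta},\qquad
\lambda_z=\gamma_z\big(F_z(0)-F_z\big).
\]
The function $F_z$ is even, moderate, and decreasing in $z$.

\begin{lemma}\label{LEM:F}
{\rm(i)} We have
\begin{equation}\label{F}
F_z(\xi)\sim\int r_z(\eta)r_z(\eta+\xi)d\eta\sim r_z(\xi)\Big[\ell+\dl\log\Big(1+\frac{\dl|\xi|}{1+\dl^2z}\Big)\Big].
\end{equation}
{\rm(ii)} $\gamma_z\les z^2/\ell$, \ $\gamma_zF_z(0)\ge3z$, \ and \ $\|R_z'\|_{L^3}\les z^{-\frac13}\|R_z\|_{L^3}$.

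\noindent{\rm(iii)} $0\le\lambda_z\le\LL\les b$ \ and \ $|\LL(\xi)-\lambda_z(\xi)|\les z^{-\frac13}|\xi|^3$.
\end{lemma}

\begin{proof}
(i) The equivalence of the first and last expressions is the real line case of \cite[Lemma 2.4]{HKV}, with $h=\dl$ and $\kappa=\dl z$. For $\dl=0$, we have $F_z=z^{-1/2}(\xi^2+4z)^{-1}$. Let $\xi\ge0$. The middle integrand is symmetric about $\eta=-\xi/2$, and its values at $\pm\eta$ are comparable for $|\eta|\le\xi/2$. So the middle integral is comparable to its part over $\eta\ge0$, where $r_z\sim R_z$. Since also $R_z\les r_z$, we obtain \eqref{F}.

(ii) The first bound holds because $R_z\ges z^{-1}$ on $[0,\ell z]$, and the second because $R_z\le z^{-1}$. As observed in \cite{CLOZ}, integration by parts and \eqref{A} give $\int(R_z')^2=\frac13\int A''R_z^3=\frac23\int R_z^3$. Since $|R_z'|\les z^{-1}$, the third bound follows.

(iii) Put $J(\xi)=\int R_z(\eta)^2R_z(\eta+\xi)d\eta$. By \eqref{add},
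\[
R_z(\eta)-R_z(\eta+\xi)=R_z(\eta)R_z(\eta+\xi)\big(A(\xi)+\tfrac12A'(\xi)A'(\eta)\big).
\]
Multiply by $3R_z(\eta)/J(0)$, integrate, and use $A'R_z^2=-R_z'$. This gives $\lambda_z+\frac12A'\lambda_z'=3AJ/J(0)$. Since $(e^{2\dl\xi}A')'=2e^{2\dl\xi}$, we obtain
\[
\lambda_z(\xi)=\frac{6}{e^{2\dl\xi}A'(\xi)}\int_0^\xi e^{2\dl y}A(y)\frac{J(y)}{J(0)}dy,\qquad\xi>0.
\]
Differentiating $e^{2\dl\xi}A'\LL=3\dl^{-2}\big(\xi(e^{2\dl\xi}+1)-\dl^{-1}(e^{2\dl\xi}-1)\big)$ shows that $\LL$ is given by the same formula with $J/J(0)$ replaced by $1$. H\"older's inequality and (ii) give $0\le J\le J(0)$ and $1-J(y)/J(0)\les z^{-1/3}|y|$. It remains to recall that $\LL\le\min(\xi^2,3|\xi|/\dl)$.
\end{proof}

We write $\|q\|_z^2=\int F_z|\ft q|^2d\xi$, or $\|q\|_{z,\dl}$ to display the depth. By \eqref{F},
\begin{equation}\label{norms}
\|q\|_{H^{-1}}\sim_z\|q\|_{z,0},\qquad \|q\|_{z,0}\les\|q\|_{z,\dl}\les\|q\|_{L^2}.
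\end{equation}

\subsection{Traces and the perturbation determinant}

A \emph{word} is a product $W$ of smooth Fourier multipliers and of multiplications by functions in $\B$. It acts on plane waves by $We_\eta=\mathfrak s_W(\cdot,\eta)e_\eta$, $\eta\in\R$, and we call $\mathfrak s_W$ its symbol. For $n\ge2$, we define
\begin{equation}\label{tr}
\Tr\big(f_1m_1(D)\cdots f_nm_n(D)\big)=(2\pi)^{-\frac n2}\int\prod_{j=1}^n\ft f_j(\eta_{j-1}-\eta_j)m_j(\eta_j),
\end{equation}
where $\eta_0=\eta_n$ runs over $\R$, and $\eta_j-\eta_n$ runs over $\ft\M$ for $1\le j<n$. On $\R$, this is the usual trace. On $\T$, it is the average over $\theta\in[0,1]$ of the traces on $\ell^2(\theta+\Z)$. It is cyclic whenever it converges absolutely. We also allow a factor $e_\xi$ with $\xi\in\ft\M$, which is absorbed in one of the $f_j$ by $m(D)e_\xi=e_\xi m(D+\xi)$. Setting $\diag W=\frac1{2\pi}\int\mathfrak s_W(\cdot,\eta)d\eta$, we have $\Tr(fW)=\jb{f,\diag W}$.

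Suppose that $|m_j|\le a_ja_j'$ with $a_j,a_j'$ moderate, and put $a_0'=a_n'$. H\"older's inequality for Hilbert-Schmidt operators gives
\begin{equation}\label{HS}
|\eqref{tr}|\le C^n\prod_{j=1}^n\Big(\iint|\ft f_j(\xi)|^2a_{j-1}'(\eta+\xi)^2a_j(\eta)^2d\eta\,d\xi\Big)^{\frac12},
\end{equation}
even with absolute values inside \eqref{tr}. On $\T$, we apply it for each $\theta$ and use moderation to replace sums in $\eta$ by integrals. In particular, by \eqref{F},
\begin{equation}\label{HS2}
|\Tr(f_1R_z\cdots f_nR_z)|\le C^n\prod_{j=1}^n\|f_j\|_z.
\end{equation}

Here and below, we write $R_z$ for $R_z(D)$ inside words. We regard the resolvent $G_z=(L+z)^{-1}$ as the formal series with terms $G_z^{(n)}=(-1)^nR_z(qR_z)^n$, $n\ge0$. On series in $q$, a superscript $(n)$ denotes the part of degree $n$. Set
\[
\alpha_z(q)=\sum_{n\ge2}\frac{(-1)^n}n\Tr(qR_z)^n,\qquad
\rho_z(q)=\sum_{n\ge1}\rho_z^{(n)}(q),\qquad \rho_z^{(n)}=-\diag G_z^{(n)}.
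\]
Thus $\rho_z^{(n)}$ is the $n$-linear Fourier multiplier with symbol
\begin{equation}\label{rho}
\frac{(-1)^{n-1}}{2\pi}\int R_z(\eta)R_z(\eta+\xi_1)\cdots R_z(\eta+\xi_1+\dots+\xi_n)d\eta,
\end{equation}
where the symbol $1$ corresponds to $q^n$. In particular, $\rho_z^{(1)}=F_z(D)q$.

Fix a sufficiently small absolute constant $c_0>0$. By \eqref{HS2}, both series converge for $\|q\|_z\le c_0$, and $\rho_z$ is the gradient of $\alpha_z$. For real $q,\wt q$ in this ball, we have
\begin{gather}
\tfrac14\|q\|_z^2\le\alpha_z(q)\le\|q\|_z^2,\label{al}\\
|\jb{f,\rho_z(q)-\rho_z(\wt q)}|\le2\|f\|_z\|q-\wt q\|_z,\qquad
\jb{q-\wt q,\rho_z(q)-\rho_z(\wt q)}\ge\tfrac12\|q-\wt q\|_z^2.\label{mono}
\end{gather}
The differential $d\rho_z(q)$ is symmetric, and $\jb{f,d\rho_z(q)[h]}=\Tr(fG_zhG_z)$. Finally, we introduce the \emph{regularized equation}
\begin{equation}\label{Vz}
\dt q=V_z(q):=\gamma_z\dx\big(F_z(0)q-\rho_z(q)\big),
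\end{equation}
and denote its flow by $\Phi_t^z$, or by $\Phi^{z,\dl}_t$.

\section{Shallow-water convergence in $H^s$}\label{SEC:PF}

In this section, we state three propositions and deduce Theorems \ref{THM:1} and \ref{THM:2} from them. Fix exponents
\begin{equation}\label{exp}
-1\le s\le\s,\qquad-\tfrac12<\s<0,\qquad\eps_0=\s+\tfrac12,
\end{equation}
on which constants may depend. For $\mu,N\ge1$, define
\[
\omega(\mu)=\mu^{2s}(1+\dl\mu)^{2(\s-s)},\qquad
\|q\|_{\omega,N}^2=\int\omega(N+|\xi|)|\ft q(\xi)|^2d\xi.
\]
Note that $\mu\omega'/\omega\in[2s,2\s]$, so that $\omega$ is decreasing.

\begin{definition}
A set $\Q$ of pairs $(\dl,q_0)$, with $\dl\in[0,1]$ and real $q_0\in H^\infty$, is \emph{admissible} if $\sup_\Q\|q_0\|_{\omega,1}<\infty$ and $\sup_\Q\|q_0\|_{\omega,N}\to0$ as $N\to\infty$.
\end{definition}

Fix an absolute constant $0<c_1\ll c_0$. Given $w\ge4$ and real $q_0\in H^\infty$ with $\|q_0\|_w\le c_1$, let $\I(q_0)$ be the set of real $q\in H^\infty$ such that
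\[
\|q\|_w\le c_0,\qquad\|q\|_{L^2}=\|q_0\|_{L^2},\qquad\alpha_z(q)=\alpha_z(q_0)\ \text{ for all }z\ge w.
\]
By \eqref{al},
\begin{equation}\label{I}
\|q\|_z\le2\|q_0\|_z\qquad\text{for all }q\in\I(q_0)\text{ and }z\ge w.
\end{equation}

\begin{proposition}\label{PROP:high}
{\rm(i)} For $w\ge4$, we have $\|q\|_w^2\les w^{-\eps_0}\|q\|_{\omega,1}^2$.

\noindent{\rm(ii)} For $q\in\I(q_0)$ and dyadic $N\ge2w$, we have $\|q\|_{\omega,N}\les\|q_0\|_{\omega,N}$.

\noindent{\rm(iii)} Let $0\le s'<\frac12$. If $q_0$ ranges over a bounded and equicontinuous subset of $H^{s'}$, then the sets $\I(q_0)$ are bounded and equicontinuous in $H^{s'}$, uniformly in $q_0$ and $\dl$.
\end{proposition}

Given an admissible set $\Q$, we use (i) to fix $w$ such that $\|q_0\|_w\le c_1$ on $\Q$. By (i) and (ii),
\begin{equation}\label{tight}
\lim_{N\to\infty}\ \sup_{(\dl,q_0)\in\Q}\ \sup_{q\in\I(q_0)}\big(\|\PP_{>N}q\|_w+\|\PP_{>N}q\|_{H^s}\big)=0.
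\end{equation}

\begin{proposition}\label{PROP:flow}
Let $z\ge w$. For data in $\I(q_0)$, the equation \eqref{Vz} has a unique global smooth solution. The flows of \eqref{V} and \eqref{Vz} preserve $\I(q_0)$. For fixed $z$ and $T$, the maps $\Phi_t^z$, $|t|\le T$, are uniformly Lipschitz in $H^\s$ on $H^\s$-bounded sets of smooth data with $\|q_0\|_w\le c_1$.
\end{proposition}

\begin{proposition}\label{PROP:low}
Let $\Q$ be admissible and $T>0$. Let $q(t)$ denote the solution to \eqref{V} with depth $\dl$ and data $q_0$. Then
\[
\lim_{z\to\infty}\ \sup_{(\dl,q_0)\in\Q}\ \sup_{|t|\le T}\|q(t)-\Phi_t^{z,\dl}q_0\|_{H^{-1}}=0.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{THM:1}\,{\rm(i)}]
Fix $\dl$ and $T$, and let $q_{0,j}\in H^\infty$ converge in $H^s$. The pairs $(\dl,q_{0,j})$ are admissible, with both exponents in \eqref{exp} equal to $s$ if $s<0$, and to $-\frac14$ otherwise. For each $z\ge w$, the sequence $\Phi^z_tq_{0,j}$ is Cauchy in $C([-T,T];H^{-1})$ by Proposition \ref{PROP:flow}. By Proposition \ref{PROP:low}, so is the sequence of solutions $q_j$. The set $\{q_j(t)\}$ is bounded and equicontinuous in $H^s$ by Proposition \ref{PROP:high}. Hence $q_j$ is Cauchy in $C([-T,T];H^s)$. Since the sequence of data was arbitrary, the solution map extends to $H^s$, and the extension is continuous by a diagonal argument.
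\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:1}\,{\rm(ii)} and Theorem \ref{THM:2}]
Fix $T>0$ and a sequence $\dl_j\to0$, and put $q_{0,j}=v_{0,\dl_j}/3$.

\smallskip\noindent{\bf Step 1: reduction to an admissible set.}
In Theorem \ref{THM:2}, interpolation shows that \eqref{prep} persists when $\s$ is lowered, so we may assume $\s<0$. In both theorems, Theorem \ref{THM:1}\,(i) allows us to assume $q_{0,j}\in H^\infty$. Indeed, for each $j$ we can change the data by at most $1/j$, in $H^s$ or $H^\s$ respectively, so that the solution changes by at most $1/j$ on $[-T,T]$ in the same norm.

For Theorem \ref{THM:1}, the pairs $(\dl_j,q_{0,j})$ are admissible with the exponents chosen in the previous proof. For Theorem \ref{THM:2}, \eqref{prep} bounds $\|q_{0,j}\|_{\omega,1}$. Let $\wt\omega$ be the weight with exponents $(s,\wt\s)$, where $-\frac12<\wt\s<\s$. With $\theta=\frac{\wt\s-s}{\s-s}<1$, H\"older's inequality gives
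\[
\|q_{0,j}\|_{\wt\omega,N}^2\le\|q_{0,j}\|_{\omega,1}^{2\theta}\Big(\int(N+|\xi|)^{2s}|\ft q_{0,j}|^2d\xi\Big)^{1-\theta}.
\]
This tends to $0$ as $N\to\infty$, uniformly in $j$, because $q_{0,j}$ converges in $H^s$. So the pairs are admissible for $(s,\wt\s)$. In all cases, the set remains admissible after we add the pairs $(0,q_{0,j})$.

\smallskip\noindent{\bf Step 2: convergence of the regularized flows.}
Fix $z\ge w$, and let $y_j=\Phi_t^{z,\dl_j}q_{0,j}$ and $\wt y_j=\Phi_t^{z,0}q_{0,j}$. We claim that $y_j-\wt y_j\to0$ in $C([-T,T];H^{-1})$. We indicate the depth by a superscript.

By dominated convergence, $R_z^\dl\to R_z^0$ in $L^2(\R)$. Hence $\gamma^\dl_z\to\gamma^0_z$, and the symbols \eqref{rho} converge uniformly for each $n$. Note that $\|y_j\|_{w,0}\le c_0$ by \eqref{norms} and \eqref{I}. By \eqref{mono} and \eqref{tight}, replacing $y_j$ by $\PP_{\le M}y_j$ changes $\rho_z^{\dl_j}(y_j)$ and $\rho_z^0(y_j)$ by an amount in $L^2$ that is uniformly small for large $M$. The tails of both series are uniformly small by \eqref{HS2}, and $\PP_{\le M}y_j$ is bounded in $L^2$. Therefore
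\[
\sup_t\big\|\gamma_z^{\dl_j}\rho_z^{\dl_j}(y_j)-\gamma_z^0\rho_z^0(y_j)\big\|_{L^2}\to0.
\]
Remove the transport term in \eqref{Vz} by translating each solution with its own speed $\gamma_zF_z(0)$. By \eqref{mono} at $\dl=0$, the difference $d_j$ of the translated solutions satisfies $d_j(0)=0$ and
\[
\|\dt d_j\|_{H^{-1}}\le o(1)+C_z\|d_j\|_{H^{-1}}.
\]
Thus $d_j\to0$ by Gronwall's inequality. The two speeds differ by $o(1)$, so the claim follows from equicontinuity in $H^{-1}$.

\smallskip\noindent{\bf Step 3: conclusion.}
Let $q_j$ and $\wt q_j$ solve \eqref{V} with data $q_{0,j}$ and with depths $\dl_j$ and $0$, respectively. By Proposition \ref{PROP:low} and Step 2, $q_j-\wt q_j\to0$ in $C([-T,T];H^{-1})$. By the well-posedness of KdV in $H^{-1}$, $3\wt q_j\to v$ in the same space. Since $\{q_j(t)\}$ is bounded and equicontinuous in $H^s$ by Proposition \ref{PROP:high}, we conclude that $3q_j\to v$ in $C([-T,T];H^s)$.
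\end{proof}

\section{High frequency analysis: uniform equicontinuity}

In this section, we prove Proposition \ref{PROP:high}. Given a frequency $\mu\ge2$, let $z=b(\mu)$ and $\chi_\mu=F_z/F_z(0)$. Then $\mu/2\le z\le\mu^2$, $z\ge 1$, $\ell\sim\mu/z$, and $1+\dl^2z\sim1+\dl\mu$. For $|\xi|\ge\mu$, put
\[
X=\frac\mu{|\xi|},\qquad Y=\frac{1+\dl\mu}{1+\dl|\xi|}\in[X,1].
\]
It follows from \eqref{F} that $F_z(0)\sim\mu z^{-2}$ and
\begin{equation}\label{chi}
\chi_\mu\sim1\ \text{ for }|\xi|\le\mu,\qquad X^2\les\chi_\mu\les X^2Y^{-1-\eps_0}\ \text{ for }|\xi|\ge\mu.
\end{equation}
Since $\omega(\mu)/\omega(|\xi|)=X^{2s}Y^{2\s-2s}$, we obtain
\begin{equation}\label{chi2}
\omega(\mu)\chi_\mu(\xi)\les(X/Y)^{2+2s}\,Y^{\eps_0}\,\omega(|\xi|)\qquad\text{for }|\xi|\ge\mu.
\end{equation}

\begin{proof}[Proof of Proposition \ref{PROP:high}]
(i) Take $\mu=\sqrt w$, so that $F_w\le F_z=F_z(0)\chi_\mu$. By \eqref{chi} and \eqref{chi2}, $\omega(\mu)\chi_\mu(\xi)\les\omega(1+|\xi|)$. Moreover, $\omega(\mu)\ges\mu^{-2}(1+\dl\mu)^{2+2\s}$, so
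\[
F_z(0)/\omega(\mu)\les\mu^{-1}(1+\dl\mu)^{-2\s}\les\mu^{-2\eps_0}.
\]
This proves (i).

(ii) If $s>-1$, let $S$ be the set of dyadic $\mu\ge N$. If $s=-1$, let $S$ consist of $N$ and the dyadic $\mu>\max(N,\dl^{-1})$. We claim that
\begin{equation}\label{sum}
\sum_{\mu\in S}\omega(\mu)\chi_\mu(\xi)\sim\omega(N+|\xi|).
\end{equation}
For the upper bound, the terms with $\mu\ge|\xi|$ decay geometrically because $\s<0$. For $\mu<|\xi|$, the factor in \eqref{chi2} is at most $X^{\min(2+2s,\eps_0)}$, which is summable when $s>-1$. When $s=-1$, the factor is $Y^{\eps_0}\le1$, and $Y\le2X$ for $\mu>\dl^{-1}$. For the lower bound, we keep one term with $\mu\sim N+|\xi|$. Such a term is available unless $s=-1$ and $N\le|\xi|\le\dl^{-1}$, in which case $\omega(N)\chi_N(\xi)\ges\xi^{-2}\sim\omega(|\xi|)$.

Since $b(\mu)\ge w$ for $\mu\in S$, part (ii) follows from \eqref{sum} and \eqref{I}.

(iii) Let $\mu\ge2w$ and $z=b(\mu)$. Following \cite{CLOZ}, consider $E_\mu(q)=\int(1-\chi_\mu)|\ft q|^2d\xi$. By Lemma \ref{LEM:F}, $0\le1-\chi_\mu\le\LL/(3z)$. Together with \eqref{chi}, this gives
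\[
1-\chi_\mu\les\min(1,|\xi|/\mu),\qquad1-\chi_\mu\ge\tfrac12\ \text{ for }|\xi|\ge C\mu.
\]
The operator norm of $R_z^{1/2}qR_z^{1/2}$ (for each $\theta$, on $\T$) is at most
\[
z^{-1}\|\PP_{\le\mu}q\|_{L^\infty}+C\|\PP_{>\mu}q\|_z\les z^{-1}\mu^{\frac12-s'}\|q\|_{H^{s'}}\les\mu^{-\frac12-s'}\|q\|_{H^{s'}}.
\]
Using this for one factor in each trace of degree at least three, we obtain
\[
\big|\alpha_z(q)-\tfrac12\|q\|_z^2\big|\les\mu^{-\frac12-s'}\|q\|_{H^{s'}}F_z(0)\|q\|_{L^2}^2.
\]
Now $E_\mu(q)=\|q\|_{L^2}^2-\|q\|_z^2/F_z(0)$. Hence, for $q\in\I(q_0)$,
\begin{equation}\label{E}
E_\mu(q)\le E_\mu(q_0)+C\mu^{-\frac12-s'}\|q_0\|_{L^2}^2\big(\|q\|_{H^{s'}}+\|q_0\|_{H^{s'}}\big).
\end{equation}
If $s'=0$, take $\mu=N$ in \eqref{E}. If $s'>0$, multiply \eqref{E} by $\mu^{2s'}$ and sum over dyadic $\mu\ge N$. In both cases,
\[
\|\PP_{>CN}q\|_{H^{s'}}^2\les\int|\xi|^{2s'}\min\Big(1,\frac{|\xi|}N\Big)^{1-2s'}|\ft q_0|^2d\xi+N^{s'-\frac12}\|q_0\|_{L^2}^2\big(\|q\|_{H^{s'}}+\|q_0\|_{H^{s'}}\big).
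\]
Taking $N=2w$ and using $\|q\|_{L^2}=\|q_0\|_{L^2}$ gives a uniform bound on $\|q\|_{H^{s'}}$. Letting $N\to\infty$ then gives equicontinuity.
\end{proof}

\section{Low frequency analysis: commuting flows}

In this section, we prove Propositions \ref{PROP:flow} and \ref{PROP:low}. The main multilinear estimate is postponed to Section \ref{SEC:key}.

\subsection{A commutator identity}

For a word $W$ and $\tau\in\R$, let $W^\tau=e_\tau We_{-\tau}$ be the word obtained by replacing each multiplier $m(D)$ by $m(D-\tau)$. Set
\[
k(\tau)=\frac1{A'(\tau)}=\frac\dl2\big(1+\coth(\dl\tau)\big).
\]

\begin{lemma}\label{LEM:comm}
Let $q\in\B$, $z,w\ge1$, and $\xi\in\ft\M$. In each degree $n\ge2$ in $q$, we have
\begin{equation}\label{comm}
2\pi i\Tr\big(e_\xi G_w(\dx\rho_z)G_w\big)=\int k(\tau)\Tr\big(e_\xi[G_z^\tau,G_w]\big)d\tau.
\end{equation}
\end{lemma}

\begin{proof}
All identities below are identities of formal series, and each degree is a finite sum of words. By \eqref{add}, $L=L^\tau+A(\tau)+\frac12A'(\tau)A'(D)^\tau$. Since $[L^\tau,G_z^\tau]=0$, this gives
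\[
[L,G_z^\tau]=A'(\tau)Z^\tau,\qquad Z:=\tfrac12[A'(D),G_z]=[D+\dl q,G_z].
\]
The last equality follows from \eqref{A} and $[A(D),G_z]=-[q,G_z]$. Multiplying on both sides by $G_w$, we obtain
\begin{equation}\label{comm2}
G_wZ^\tau G_w=k(\tau)[G_z^\tau,G_w],\qquad\tau\ne0.
\end{equation}

We have $Z^{(0)}=0$, and each $Z^{(n)}$ has symbol $O(\jb\eta^{-2})$. For the term $[q,R_z]$, this is because $R_z'=O(\jb\eta^{-2})$; all other terms contain at least two resolvents. Shifting $\eta$ shows that $\diag[q,G_z]=0$, where for $[q,R_z]$ we use $R_z(\pm\infty)=0$. Also, $\diag[D,G_z]=i\dx\rho_z$. The symbol of $Z^\tau$ is $\mathfrak s_Z(x,\eta-\tau)$, so $\int Z^\tau d\tau$ is multiplication by $2\pi i\,\dx\rho_z$.

Now multiply \eqref{comm2} by $e_\xi$, take the trace, and integrate in $\tau$. Fubini's theorem applies, since the integrand on the left is $O(\jb\eta^{-2}\jb{\eta-\tau}^{-2})$.
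\end{proof}

\begin{lemma}\label{LEM:conv}
If $\ft q$ is supported in $[-M,M]$ and $n\ge1$, then
\[
\|V_z^{(n)}(q)-V^{(n)}(q)\|_{L^2}\les_{n,M}z^{-\frac13}\|q\|_{L^2}^n.
\]
\end{lemma}

\begin{proof}
For $n=1$, this is Lemma \ref{LEM:F}\,(iii). By \eqref{rho}, H\"older's inequality, and Lemma \ref{LEM:F}\,(ii), the symbol of $-\gamma_z\rho_z^{(2)}$ is $3+O(Mz^{-1/3})$. For $n\ge3$, the symbol of $\gamma_z\rho_z^{(n)}$ is bounded by $3\int R_z^{n+1}/\int R_z^3\le3z^{2-n}$.
\end{proof}

Take $\xi=0$ in \eqref{comm}. The right-hand side vanishes by cyclicity. Since $\partial_wG_w=-G_w^2$ and $\Tr(R_w^2\dx\rho_z^{(n)})=0$, the left-hand side is $2\pi i\jb{\partial_w\rho_w,\dx\rho_z}$. Each $\rho_w^{(n)}$ tends to $0$ as $w\to\infty$, so $\jb{\rho_w,\dx\rho_z}=0$ in each degree. Translation invariance gives $\jb{\rho_w,\dx q}=0$, and therefore $\jb{\rho_w,V_z}=0$. Letting $z\to\infty$ and using Lemma \ref{LEM:conv}, we also get $\jb{\rho_w,V}=0$. After renaming the parameters, we have shown that, in each degree,
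\begin{equation}\label{cons}
\jb{\rho_{z'},V_z}=\jb{\rho_{z'},V}=\jb{q,V_z}=0\qquad\text{for all }z,z'\ge1.
\end{equation}

\subsection{The regularized flows}

\begin{lemma}\label{LEM:vf}
Let $z\ge w$ and $-\frac12<\s<0$. The map $\rho_z-\rho_z^{(1)}$ is analytic from $\{q\in H^\s:\|q\|_w<c_0\}$ to $H^{\s+1}$, and is Lipschitz on bounded subsets of this set.
\end{lemma}

\begin{proof}
By Proposition \ref{PROP:high}\,(i) with $s=\s$, we have $\|q\|_w\les\|q\|_{H^\s}$. It therefore suffices to bound $\Tr(\phi R_zq_1R_z\cdots q_nR_z)$, $n\ge2$, by $C^n\|\phi\|_{H^{-\s-1}}$ times a sum of two products in which at most three of the $q_j$ are measured in $H^\s$ and the others in $\|\cdot\|_w$. Here $C$ must be absolute; a prefactor depending on $\s$ is allowed.

Put $\beta_\pm=\frac12(1\pm\eps_0)$ and write $|\ft\phi(\xi)|=\jb\xi^{\eps_0/2}\ft\psi(\xi)$, so that $\|\psi\|_{H^{-\beta_+}}=\|\phi\|_{H^{-\s-1}}$. In \eqref{tr}, bound $\jb\xi^{\eps_0/2}$ by the sum of $\jb{\eta_j}^{\eps_0/2}$ over the two adjacent variables. By symmetry, it suffices to treat the variable between $\phi$ and $q_1$. We apply \eqref{HS} with the following splittings of the multipliers:
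\begin{itemize}
\item $\jb\eta^{-\beta_+}\cdot\jb\eta^{\s}$ between $\psi$ and $q_1$;
\item $\jb\eta^{-\beta_+}\cdot\jb\eta^{-\beta_-}$ between $q_1$ and $q_2$;
\item $\jb\eta^{-\beta_-}\cdot\jb\eta^{-\beta_+}$ between $q_n$ and $\psi$;
\item $r_w^{1/2}\cdot r_w^{1/2}$ elsewhere.
\end{itemize}
Recall that $\int\jb{\eta+\xi}^{-2a}\jb\eta^{-2a'}d\eta$ is $O(\jb\xi^{-2a})$ if $0\le a\le a'$ and $a'>\frac12$, and is $O(\jb\xi^{1-4a})$ if $\frac14<a=a'<\frac12$. The first bound gives the factors $\|\psi\|_{H^{-\beta_+}}$ and $\|q_1\|_{H^\s}$. Since $r_w^{1/2}\les\jb\eta^{-\beta_-}$ and $1-4\beta_-=2\s$, the second gives $\|q_2\|_{H^\s}$ and $\|q_n\|_{H^\s}$ (a single factor if $n=2$). The remaining factors are $C\|q_j\|_w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:flow}]
The linear part $\dx\lambda_z(D)$ of $V_z$ generates a unitary group. By Lemma \ref{LEM:vf} and Duhamel's formula, \eqref{Vz} is locally well-posed on $\{q\in H^\s:\|q\|_w<c_0\}$, with a smooth solution map. This map commutes with translations, so data in $H^\infty$ give solutions in $C_tH^\infty$.

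By density and summation, \eqref{cons} holds for $q\in H^\infty$ with $\|q\|_w<c_0$ and $z,z'\ge w$. Hence both flows conserve $\|q\|_{L^2}$ and $\alpha_{z'}$, $z'\ge w$, as long as $\|q\|_w<c_0$. By \eqref{I} and continuity, $\|q\|_w\le2c_1$ persists. The $L^2$-bound then shows that solutions to \eqref{Vz} are global. The Lipschitz bound follows from Lemma \ref{LEM:vf}, Proposition \ref{PROP:high}\,(ii) with $s=\s$, and Gronwall's inequality.
\end{proof}

We also need the two flows to commute. Differentiating $\jb{\rho_z,V}=0$ with respect to $q$ and using the symmetry of $d\rho_z$ gives $d\rho_z[V]=(\LL(D)+6q)\dx\rho_z$. Hence $dV_z[V]=dV[V_z]$. This says that $t\mapsto V(\Phi_t^zq)$ solves the linearization of \eqref{Vz}. By uniqueness for that equation in $H^\s$, we have $d\Phi_t^z(q)[V(q)]=V(\Phi_t^zq)$.

Consequently, let $q(\theta)$ solve \eqref{V} with data $q_0$, fix $t$, and put $y(\theta)=\Phi^z_{t-\theta}\,q(\theta)$. Then $y(\theta)\in\I(q_0)$ and
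\begin{equation}\label{diff}
\partial_\theta y=(V-V_z)(y),\qquad y(0)=\Phi_t^zq_0,\qquad y(t)=q(t).
\end{equation}

\subsection{Proof of Proposition \ref{PROP:low}}

For $q\in H^\infty$, the field $V(q)-V_z(q)$ contains the term $3\dx(q^2)$, which is not controlled by $\|q\|_w$. As in \cite{KV}, we follow a better unknown, here $\rho_w(y)$. Its time derivatives along the two flows are
\[
\Lambda(q)=d\rho_w(q)[V(q)],\qquad\Lambda_z(q)=d\rho_w(q)[V_z(q)].
\]

\begin{proposition}\label{PROP:key}
There is an absolute constant $C$ such that
\begin{equation}\label{key}
\|\PP_{\le N}\Lambda_z^{(n)}(q)\|_{L^2}\les_{N,w}(C\|q\|_w)^n
\end{equation}
for all $0\le\dl\le1$, $z\ge w$, $n\ge1$, and complex-valued $q\in\B$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{PROP:low}]
If $\ft q$ is supported in $[-M,M]$, then Lemma \ref{LEM:conv} and \eqref{HS2} give
\begin{equation}\label{Lconv}
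\|\Lambda_z^{(n)}(q)-\Lambda^{(n)}(q)\|_{L^2}\les_{n,M}z^{-\frac13}\|q\|_{L^2}^n.
\end{equation}
So \eqref{key} also holds for $\Lambda^{(n)}$. By density, both bounds extend to $q\in H^\infty$. We may assume that $4Cc_0\le1$. Cauchy's estimate then shows that, on the ball $\|q\|_w\le c_0$, the maps $\PP_{\le N}\Lambda_z^{(n)}$ and $\PP_{\le N}\Lambda^{(n)}$ have size and Lipschitz constant $O_{N,w}(2^{-n})$.

Let $(\dl,q_0)\in\Q$ and $q\in\I(q_0)$. Replace $q$ by $\PP_{\le M}q$, whose $L^2$-norm is $O_{M,w}(1)$, and apply \eqref{Lconv} in degrees $n\le n_0$. This gives
\[
\|\PP_{\le N}(\Lambda-\Lambda_z)(q)\|_{L^2}\le C_{N,w}\big(\|\PP_{>M}q\|_w+2^{-n_0}\big)+C_{n_0,M,w}\,z^{-\frac13}.
\]
By \eqref{tight}, the supremum $\kappa_N(z)$ of the left-hand side over all such $q$ tends to $0$ as $z\to\infty$, for each fixed $N$.

Now let $d=q(t)-\Phi_t^zq_0$ with $|t|\le T$. By \eqref{diff},
\[
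\big\|\PP_{\le N}\big(\rho_w(q(t))-\rho_w(\Phi_t^zq_0)\big)\big\|_{L^2}\le T\kappa_N(z).
\]
Splitting $d=\PP_{\le N}d+\PP_{>N}d$ and using \eqref{mono}, we obtain
\[
\tfrac12\|d\|_w^2\le\jb{d,\rho_w(q(t))-\rho_w(\Phi_t^zq_0)}\le C_{N,w}T\kappa_N(z)+4c_0\|\PP_{>N}d\|_w.
\]
Let $z\to\infty$ and then $N\to\infty$. The conclusion follows from \eqref{tight} and \eqref{norms}.
\end{proof}

\section{Proof of Proposition \ref{PROP:key}}\label{SEC:key}

Throughout this section, $\ell=\ell_z$ and $\DD=\partial^2+2\dl\partial$. Note that $\DD$ annihilates $1$ and $A'$.

\subsection{On the kernel}

Let $\varphi$ be smooth and even, equal to $1$ on $[-1,1]$, and supported in $[-2,2]$. Put $k_0(\tau)=k(\tau)\varphi(\ell\tau)$ and $k_1=k-k_0$.

\begin{lemma}\label{LEM:k}
We have
\begin{gather}
\Big|\pv\int k_0\psi\,d\tau\Big|\les\sup_{|\tau|\le2/\ell}\big(|\psi|+\ell^{-1}|\psi'|\big),\label{k0}\\
\int|k_1'|d\tau\les\ell,\qquad\int(1+e^{2\dl\tau})|\DD k_1|d\tau\les\ell^2.\label{k1}
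\end{gather}
\end{lemma}

\begin{proof}
The first bound follows from $k=\frac1{2\tau}+O(\dl)$ and $\dl\le\ell$. By \eqref{A}, we have $k-\dl=ke^{-2\dl\tau}$ and $k'=-2k(k-\dl)$. Hence $\DD k=8k(k-\dl)^2=8k^3e^{-4\dl\tau}$. It follows that $|k'|\les\tau^{-2}$ and $(1+e^{2\dl\tau})|\DD k|\les|\tau|^{-3}$ for all $\tau\neq0$. On the region $|\tau|\sim\ell^{-1}$, where the cutoff is differentiated, we have $|k^{(j)}|\les\ell^{j+1}$ and $e^{2\dl\tau}\sim1$. This gives \eqref{k1}.
\end{proof}

Define
\[
p(\eta)=\pv\int k(\tau)R_z(\eta-\tau)d\tau.
\]
For $\dl>0$, the integral converges because $k(\tau)$ decays exponentially as $\tau\to-\infty$, and $R_z(\eta-\tau)$ does so as $\tau\to+\infty$. The function $p$ is smooth and grows at most logarithmically. The next lemma explains the choice of the transport term in \eqref{Vz}.

\begin{lemma}\label{LEM:p}
We have $p'(0)=2\pi F_z(0)$. Moreover, $\wt p(\eta)=\gamma_z\big(p(\eta)-p'(0)\eta-\frac12p''(0)A(\eta)\big)$ satisfies
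\begin{equation}\label{p}
|\wt p\,'|\les|\eta A'(\eta)|,\qquad R_w^2\,|\wt p\,'|\les_wr_w.
\end{equation}
\end{lemma}

\begin{proof}
Since $A'(-\tau)=-e^{2\dl\tau}A'(\tau)$ and $R_z'=-A'R_z^2$, we have
\[
p'(0)=\int k(\tau)R_z'(-\tau)d\tau=\int e^{-2\dl\eta}R_z^2d\eta=\int(1-\dl A')R_z^2d\eta=\int R_z^2d\eta.
\]

Put $h=z^2R_z'$. We claim that
\begin{equation}\label{h}
|h^{(j)}(\eta)|\les_j\ell^{j-1}(1+e^{-2\dl\eta}),\qquad j\ge0.
\end{equation}
By the chain rule and \eqref{R}, it suffices to check that $z^2R_z^2|A^{(i)}|\les\ell^{i-2}(1+e^{-2\dl\eta})$ for $i\ge1$. For $i\ge2$, this follows from \eqref{A} and $zR_z\le1$. For $i=1$, the left-hand side is $O(z\ell)$, which suffices when $\dl\le z^{-1/2}$. It is also at most $\dl^{-1}(1+e^{-2\dl\eta})$, which suffices when $\dl\ge z^{-1/2}$.

Now $z^2\DD p'=k_0*\DD h+(\DD k_1)*h$. By \eqref{h} and Lemma \ref{LEM:k}, both terms are $O(\ell(1+e^{-2\dl\eta}))$. Since $\gamma_z\les z^2/\ell$, the function $g=\wt p\,'$ satisfies
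\[
|\DD g|\les1+e^{-2\dl\eta},\qquad g(0)=g'(0)=0.
\]
Therefore $g(\eta)=\frac12\int_0^\eta A'(\eta-y)\DD g(y)dy$. For $y$ between $0$ and $\eta$, we have $|A'(\eta-y)|(1+e^{-2\dl y})\le2|A'(\eta)|$. This proves the first bound in \eqref{p}.

If $\dl\eta\ge-1$, then $|\eta A'|\les A$, and the second bound follows. If $\dl\eta<-1$, then $|\eta A'|\les\dl|\eta|A$, $A\ges\dl|\eta|b$, and $b\ge\frac12$. In this case $R_w^2|\eta A'|\les b^{-1}\les_wr_w$.
\end{proof}

\subsection{Multilinear estimates}

\begin{proof}[Proof of Proposition \ref{PROP:key}]
We have $\Lambda_z^{(1)}=F_w(D)\lambda_z(D)\dx q$, so the case $n=1$ follows from Lemma \ref{LEM:F}. Let $n\ge2$. It suffices to bound $\jb{e_\xi,\Lambda_z^{(n)}}$ for $|\xi|\le N$.

By translation invariance, $\jb{e_\xi,d\rho_w[\dx q]}=-i\Tr(e_\xi[D,G_w])$. Apply \eqref{comm} to the other term of $V_z$, and separate the part of $G_z$ of degree zero. With Lemma \ref{LEM:p}, we obtain
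\[
-2\pi i\jb{e_\xi,\Lambda_z^{(n)}}=\mathrm I+\sum_{j=1}^n\mathrm{II}_j,
\]
where
\begin{align*}
\mathrm I&=\gamma_z\Tr\big(e_\xi[p(D)-p'(0)D,G_w^{(n)}]\big),\\
\mathrm{II}_j&=\gamma_z\,\pv\int k(\tau)\Tr\big(e_\xi[(G_z^{(j)})^\tau,G_w^{(n-j)}]\big)d\tau.
\end{align*}
The integrals $\mathrm{II}_j$ are understood as improper integrals at infinity. Their convergence is shown below.

\smallskip\noindent$\bullet$ {\bf The term $\mathrm I$.}
Since $[L,G_w]=0$, we have
\[
\Tr\big(e_\xi[A(D),G_w^{(n)}]\big)=-\Tr\big(e_\xi[q,G_w^{(n-1)}]\big)=0.
\]
These traces converge absolutely because $n\ge2$. Hence
\[
\mathrm I=\Tr\big([e_\xi,\wt p(D)]G_w^{(n)}\big)=(-1)^n\Tr\big(e_\xi m(D)q(R_wq)^{n-1}\big),
\]
where
\[
m(\eta)=R_w(\eta+\xi)\big(\wt p(\eta)-\wt p(\eta+\xi)\big)R_w(\eta).
\]
By \eqref{p} and moderation, $|m|\les_{N,w}r_w$. Also, $\|e_\xi q\|_w\les_N\|q\|_w$. Thus \eqref{HS} gives $|\mathrm I|\les_{N,w}(C\|q\|_w)^n$.

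\smallskip\noindent$\bullet$ {\bf The terms $\mathrm{II}_j$.}
Put $\Theta(\tau)=z^2\Tr\big(e_\xi(G_z^{(j)})^\tau G_w^{(n-j)}\big)$. Cyclicity and $W^\tau e_\xi=e_\xi W^{\tau-\xi}$ give
\begin{equation}\label{II}
\mathrm{II}_j=\gamma_zz^{-2}\,\pv\int k(\tau)\big(\Theta(\tau)-\Theta(\tau-\xi)\big)d\tau.
\end{equation}
We claim that, uniformly in $\tau\in\R$,
\begin{equation}\label{Theta}
|\Theta^{(i)}(\tau)|\les_N\ell^i(C\|q\|_w)^n,\qquad i=0,1,2.
\end{equation}

The trace defining $\Theta$ contains $n$ copies of $q$, one of which absorbs $e_\xi$. Attach one factor $z$ to each of the two outer resolvents of $G_z^{(j)}$. These merge with the outer resolvents of $G_w^{(n-j)}$ into two multipliers, or into one if $j=n$. Since $zR_z\le1$, each merged multiplier is $O_N(\nu_\tau)$, where
\[
\nu_\tau(\eta)=zr_z(\eta-\tau)r_w(\eta)\le r_w(\eta).
\]
The other multipliers are bounded by $Cr_z(\cdot-\tau)$ or by $Cr_w$, and these two types are never adjacent.

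We apply \eqref{HS}, splitting each majorant into two square roots. By \eqref{F}, every adjacent pair of majorants other than $(\nu_\tau,r_z(\cdot-\tau))$ produces a factor $O(\|q\|_w)$. For this last pair, we distinguish the cases $|\eta-\tau|\ge|\tau|/2$ and $|\eta-\tau|<|\tau|/2$ to get
\[
\nu_\tau(\eta)\les zr_z(\tau)r_w(\eta)+r_w(\eta-\tau).
\]
Moreover, $b(y)\les b(\tau)+b(y-\tau)$ implies $zr_z(\tau)r_z(y-\tau)\les r_z(y)$. Therefore
\[
\int\nu_\tau(\eta)r_z(\eta+\zeta-\tau)d\eta\les\int r_w(\eta)r_z(\eta+\zeta)d\eta\les F_w(\zeta),
\]
and this pair also produces a factor $O(\|q\|_w)$. This proves \eqref{Theta} for $i=0$. Each derivative in $\tau$ falls on one of at most $n+1$ factors $R_z(\cdot-\tau)$ and gains a factor $\ell$ by \eqref{R}. This proves \eqref{Theta} for $i=1,2$, after increasing $C$.

Now let $\Psi(\tau)=\int_{\tau-\xi}^\tau\Theta$, so that the integral in \eqref{II} is $\pv\int k\Psi'$. By \eqref{Theta},
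\[
|\Psi^{(i)}|\les_N\ell^i(C\|q\|_w)^n,\qquad i=0,1,2.
\]
For the part with $k_0$, we use \eqref{k0}. For the part with $k_1$, we integrate by parts and use \eqref{k1}. There are no boundary terms: $k_1$ is bounded, and $\Theta(\tau)\to0$ as $|\tau|\to\infty$ because its integrand is $O(\jb{\eta-\tau}^{-2}\jb\eta^{-1})$. Both parts are $O_N(\ell(C\|q\|_w)^n)$. Since $\gamma_zz^{-2}\les\ell^{-1}$, we conclude that $|\mathrm{II}_j|\les_N(C\|q\|_w)^n$. Summing over $j$ completes the proof.
\end{proof}

\section{Failure of convergence for $s\le-\frac12$}\label{SEC:fail}

In this section, we prove Theorem \ref{THM:3}. The mechanism is that a fast wave packet generates a low frequency wave of the size of its squared $H^{-1/2}$-norm. We work with the unscaled equation \eqref{ILW}, written as
\[
\dt u=i\Omega(D)u+\dx(u^2),\qquad\Omega(\xi)=\xi^2\coth(\dl\xi)-\xi/\dl.
\]
We have $|\Omega|\le\xi^2$ and $|\Omega'|\les|\xi|$, uniformly in $\dl>0$. Let $f$ be a real function whose Fourier transform is smooth and compactly supported (a trigonometric polynomial on $\T$). Smooth solutions satisfy
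\begin{align}
\tfrac d{dt}\jb{f,u}&=-\jb{f',u^2}+O_f(\|u\|_{L^2}),\label{flux1}\\
\tfrac d{dt}\jb{f,u^2}&=\jb{u,[f,i\Omega(D)]u}-\tfrac43\jb{f',u^3}.\label{flux2}
\end{align}

\begin{lemma}\label{LEM:packet}
There is an absolute constant $m_0>0$ with the following property. Fix $\dl>0$ and a real $a\in\B$ with $m:=\|a\|_{L^2}^2\le m_0$. For integers $N\gg1$, let $u_N$ solve \eqref{ILW} with data $2\sqrt Na(x)\cos(Nx)$. Then, for every $f$ as above,
\[
\lim_{N\to\infty}\jb{f,u_N(1/N)}=\jb{f,a^2(\cdot+2)-a^2}.
\]
\end{lemma}

\begin{proof}
We write $u=u_N$. All estimates are uniform in $0\le t\le1/N$. We have $\|u\|_{L^2}^2=2mN$, and $u$ has mean zero on $\T$.

\smallskip\noindent{\bf Step 1: frequency localization.}
Let $\Pi$ be the projector onto frequencies $\xi\ge0$, and put
\[
u_+=\Pi u,\qquad y=(D-N)u_++\Pi(uu_+).
\]
The BO equation $\dt u=\dx(|D|u+u^2)$ conserves $\|y\|_{L^2}$. Indeed, $\|y\|_{L^2}^2$ is a linear combination of its first three conservation laws $(L_u^ju_+,u_+)_{L^2}$, $j=0,1,2$, where $L_ug=Dg+\Pi(ug)$; see \cite{GK,KLV}.

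The ILW vector field differs from that of BO by a translation, which preserves $\|y\|_{L^2}$, and by $h=\dx(D\coth(\dl D)-|D|)u$. Since $\|h\|_{H^2}\les_\dl\|u\|_{L^2}$, we obtain
\[
\big|\tfrac d{dt}\|y\|_{L^2}\big|\les(N+\|u\|_{L^2})\|h\|_{H^2}=O(N^{3/2}).
\]
Initially $\|y\|_{L^2}=O(N)$. Hence $\|y(t)\|_{L^2}=O(N)=o(N^{3/2})$.

Write $u_+=u_1+u_2$, where $u_1$ is the part with frequencies $|\xi-N|\le N/4$. Set
\[
X_j=N^{-\frac32}\|(D-N)u_j\|_{L^2},\qquad U=N^{-1}\big(\|u_1\|_{L^\infty}+\|u_2\|_{L^\infty}\big).
\]
Apply the Gagliardo-Nirenberg inequality to $e_{-N}u_1$ and the Cauchy-Schwarz inequality to $\ft u_2$. This gives
\[
U\les m^{\frac14}X_1^{\frac12}+X_2+o(1),\qquad\|u_2\|_{L^2}\les N^{\frac12}X_2.
\]
The definition of $y$ gives $X_2\les o(1)+\sqrt m\,U$. The function $(u_1+\bar u_1)u_1$ has no frequencies in $|\xi-N|\le N/4$, and every other term of $uu_+$ contains $u_2$ or $\bar u_2$. Hence $X_1\les o(1)+X_2U$.

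The implicit constants in these inequalities are absolute. Combining them, we get $U\les o(1)(1+U)+\sqrt m\,U$. If $m_0$ is small, it follows that $U$, $X_1$, and $X_2$ are $o(1)$. That is,
\begin{equation}\label{loc}
\|u\|_{L^\infty}=o(N),\qquad\|(|D|-N)u\|_{L^2}=o(N^{3/2}).
\end{equation}

\noindent{\bf Step 2: transport.}
Since $\Omega'(\xi)=2|\xi|+O_\dl(1)$, the operator $[f,i\Omega(D)]+2f'|D|$ is bounded on $L^2$. By \eqref{flux2} and \eqref{loc},
\[
\tfrac d{dt}\jb{f,u^2}=-2N\jb{f',u^2}+o(N^2),
\]
uniformly over translates of $f$. Integrating along characteristics gives
\[
\jb{f,u^2(t)}=2N\jb{f,a^2(\cdot+2Nt)}+o(N).
\]
Insert this, with $f'$ in place of $f$, into \eqref{flux1} and integrate over $[0,1/N]$. Since $\jb{f,u(0)}=0$ for large $N$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:3}]
For any $s\in\R$, Lemma \ref{LEM:packet} and duality give
\begin{equation}\label{lower}
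\liminf_{N\to\infty}\|u_N(1/N)\|_{H^s}\ge\|a^2(\cdot+2)-a^2\|_{H^s},
\end{equation}
while $\|u_N(0)\|_{H^s}\sim N^{s+\frac12}\|a\|_{L^2}$ for large $N$.

(i) Take $\ft a=cM^{-1/2}\mathbf 1_{|\xi|\le M}$ with small $c>0$. Then $\|a\|_{L^2}\sim c$, and $\ft{a^2}(\xi)\ges c^2$ for $|\xi|\le M/2$. Hence
\[
\|a^2(\cdot+2)-a^2\|_{H^{-1/2}}^2\ges c^4\int_{|\xi|\le M/2}\frac{\sin^2\xi}{\jb\xi}d\xi\ges c^4\log M.
\]
Choose first $c$ small, then $M$ large, and then $N$ large.

(ii) For $s=-\frac12$, apply (i) with $\eps=\dl^2$ and rescale. For $s<-\frac12$, fix a nonconstant $a$ as in (i), so that the right-hand side of \eqref{lower} is positive. For each $\dl$, take $N$ so large that $\|u_N(0)\|_{H^s}\le\dl^2$ and $\|u_N(1/N)\|_{H^s}\ges_a1$. The scaled solution satisfies $\|v_{0,\dl}\|_{H^s}\le3\dl$ and $\|v_\dl(\frac\dl{3N})\|_{H^s}\ges_a\dl^{-1}$.

(iii) Fix real $a\in\B$ and $f$ with $\jb{f',a^2}\ne0$. Choose integers $N=N(\dl)$ such that $\dl N\to\infty$ and $(\dl N)^{\s+1/2}=o(K(\dl))$. Let $u(0)=2\sqrt{\dl N}\,a\cos(Nx)$ and $v_{0,\dl}=3u(0)/\dl$. Then
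\[
\|v_{0,\dl}\|_{H^{-1}}\sim(\dl N)^{-\frac12}\to0,\qquad\dl^{\s+1}\|v_{0,\dl}\|_{H^\s}\sim(\dl N)^{\s+\frac12}.
\]
We have $\|u\|_{L^2}^2\sim\dl N$, and the energy $\int\xi^{-1}\Omega|\ft u|^2d\xi+\frac23\int u^3dx$ is conserved. Since $|\xi|-\dl^{-1}\le\xi^{-1}\Omega\le|\xi|$ and $\|u\|_{L^3}^3\les\|u\|_{L^2}^2\|u\|_{H^{1/2}}$, it follows that
\[
\|u\|_{H^{1/2}}^2+\|u\|_{L^3}^3\les\dl N^2\qquad\text{for all }t.
\]
By \eqref{flux2}, we get $\jb{f',u^2(t)}=2\dl N\jb{f',a^2}+O(t\dl N^2)$. For $0<c\le1$, \eqref{flux1} then yields
\[
\dl^{-1}\jb{f,u(c/N)}=-2c\jb{f',a^2}+O(c^2)+O\big((\dl N)^{-\frac12}\big).
\]
For a small fixed $c$, the right-hand side stays away from $0$ as $\dl\to0$. Thus $\jb{f,v_\dl(\frac{c\dl}{3N})}\not\to0$, which proves (iii).
\end{proof}

\end{document}
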